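\documentclass{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\newtheorem*{lemma*}{Lemma}
\newcommand{\QAC}{\mathsf{QAC}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb E}

\title{A Superlinear Lower Bound for Indexing in $\QAC^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An open question about shallow quantum circuits is whether unbounded Toffoli
gates can perform indexing, the operation behind quantum random access memory
(QRAM), in constant depth. The recent lower bounds for parity do not decide
this, because they remain true when indexing is added as a gate. We show that
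the answer is no for circuits of nearly linear width. For every fixed $d$,
indexing into $m$ bits in depth $d$ requires
\[
N\ \ge\ m^{1+4^{-d}}
\]
qubits once $m$ is large, even on average and with arbitrary quantum advice.
The proof assigns approximate light cones to the outputs so that every input
lies in few cones.

The question remains open for arbitrary polynomial width. We show that
replacing the base $4$ by every constant greater than $1$ would settle it for
exact circuits.
\end{abstract}

\tableofcontents

\section{Introduction}

The class $\QAC^0$, introduced by Moore~\cite{Moo99}, consists of
constant-depth, polynomial-width circuits made of one-qubit gates and Toffoli
gates with any number of controls. Copying a bit to many places is not free in
this model. Moore showed that such copying is equivalent to computing parity,
and parity has been the main target of lower bounds~\cite{FFGHZ06,Ros21,NPVY24}.
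Approximation by operators of low Pauli degree gave slightly superlinear width
bounds at every constant depth~\cite{ADOY25,DOY25}. Product-projection
localization then showed that parity is not in $\QAC^0$~\cite{OAI26}. The same
method has since given an exponential lower bound~\cite{Exp26} and the
separation $\mathsf{AC}^0\not\subseteq\QAC^0$~\cite{SW26}.

A more modest use of copying is to look up one entry of a table. For
$m=2^\ell$, the indexing function is
\[
\IND_m(x,y)=y_x,\qquad x\in\{0,1\}^{\ell},\quad y\in\{0,1\}^m .
\]
Its reversible form is the QRAM gate~\cite{GLM08}. The following question is
discussed in~\cite{GJ26,Sur26}.

\begin{question}\label{q:index}
Is $\IND$ computable in $\QAC^0$?
\end{question}

With fanout gates, indexing has constant-depth circuits of nearly linear
width~\cite{ABDLS24}. Grier, Morris and Wu~\cite{GMW26} showed that classical
constant-depth threshold circuits need polynomial fanout to compute it. For
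quantum circuits, there are two obstacles to a lower bound. First, $\IND_m$ has
degree only $\ell+1$, so degree bounds do not apply to it directly. Second,
localization extends to circuits that contain QRAM
gates~\cite{GJ26,Sur26,Exp26}, and one such gate computes $\IND_m$ on
$m+\ell+1$ qubits.

Gretta and Joshi~\cite{GJ26} showed that a QRAM query on any one fixed address
state can be made cleanly in $\QAC^0$. They argue that progress needs a quantum
notion of \emph{read}, the number of places in which an input is used, that is
not a restatement of low degree or of small Fourier tails.

We give such a notion for circuits of nearly linear width, and we answer
Question~\ref{q:index} negatively for those circuits. To our knowledge, no
superlinear lower bound for indexing was known at general constant depth.

\begin{result}[Theorems~\ref{thm:decoder} and~\ref{thm:index}]
Fix $d\ge1$ and $\eta>0$, and let $m$ be large. A depth-$d$ $\QAC$ circuit with
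arbitrary advice that computes $\IND_m$ with probability $1/2+\eta$ on a
uniformly random input has at least $m^{1+4^{-d}}$ qubits. One that implements
the QRAM gate has at least $m^{1+2^{-d}}$ qubits. With $m\,(\log m)^{O(1)}$
qubits, both tasks need depth $\Omega(\log\log m)$.
\end{result}

These bounds only count the wires that enter large Toffoli gates. Small gates
may be arbitrary unitaries, and there may be any number of them. The bounds
follow from a structural statement.

\begin{result}[Theorem~\ref{thm:cones}]
Consider a depth-$d$ $\QAC$ circuit with $m$ outputs and at most $km$ qubits,
and fix any input state. Each output can be assigned a set of input qubits, its
cone, so that every input lies in at most $(34kd^2/\epsilon^2)^{2^d-1}$ cones.
Every unitary applied outside the cone of output $v$ changes that output by at
most $\epsilon_v$, and the numbers $\epsilon_v$ average at most $\epsilon$.
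\end{result}

For linear width and constant depth and error, the read is therefore constant.
This is false for a single QRAM gate.

We do not resolve Question~\ref{q:index} at arbitrary polynomial width. Our
last result shows that a modest-looking improvement would do so for exact
circuits.

\begin{result}[Theorem~\ref{thm:magnify}]
If $\IND$ has exact $\QAC^0$ circuits, then there is $c>1$ such that, for every
large $d$, it has exact depth-$d$ circuits on $O_d(m^{1+c^{-d}})$ qubits.
\end{result}

\subsection{Overview of Proof Techniques}

\subsubsection{Proof Techniques for the Lower Bound}

In a suitable local basis, a Toffoli gate on a set $g$ of qubits negates the
all-zero string and fixes all other strings. Suppose we only need the state of
a set $A$ of qubits after this gate. Replace the gate by the same kind of gate
on $g\setminus A$, which does not touch $A$. The two gates differ only on
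strings that have a one in $g\cap A$ and no one in $g\setminus A$. If $g$ meets
many different cones, this event is rare for most of them in any fixed state.

The difficulty is that the event must stay rare when the input changes, and the
change may be aimed at one particular cone. Section~\ref{sec:delivery} gives a
circuit in which this happens. To prevent it, we enlarge $A$ at the earlier time
by a few \emph{witnesses}, namely the parts of $g$ that lie in $r$ randomly
chosen cones. The event that $g\cap A$ contains a one while the witnesses
contain no further one is still rare. It depends only on the enlarged cone, so
no operation outside that cone can make it more likely. The probability
estimate is the familiar fact that one of $r+1$ exchangeable samples is
unlikely to be the unique largest; see~\cite{GW01} for its use in geometric
sampling.

Gates that meet few cones are included whole. If each qubit lay in at most $C$
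cones after a layer, it lies in at most $(r+1)C$ cones before the layer. An
average cone meets at most $kC$ large gates, so we take $r$ proportional to
$kC$. Each layer thus roughly squares the read. This gives the exponent $2^d$,
and it is the step that confines us to nearly linear width.

For indexing, we run the circuit, apply $Z$ to its output, and run it
backwards. This puts a phase on the addressed data bit. For most data bits,
however, the cones avoid both the address register and the inserted $Z$. Such a
bit is almost undisturbed, whatever the address is.

\subsubsection{Proof Technique for Width Reduction}

We convert the address to unary in stages. After some bits have been decoded,
there are many blocks, exactly one of which is active. Toffoli gates deliver the
next address bits to the active block, and every block runs a smaller decoder.
Each stage can decode a constant fraction of the remaining bits in linear
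width. This follows the self-reduction approach of Allender and
Kouck\'y~\cite{AK10}, with stages of unequal size as in Chen and
Tell~\cite{CT19}.

\section{Preliminaries}

\subsection{Notations}

We write $[m]=\{1,\dots,m\}$, and we identify $[m]$ with $\{0,1\}^\ell$ when
$m=2^\ell$. The string $e_v$ has a single one, in position $v$. States are unit
vectors. Mixed advice is purified by idle qubits, on which no gate acts. An
operator is \emph{trivial on} a set $W$ of qubits if it is the identity on $W$
tensored with an operator on the other qubits. It is \emph{supported on} $W$ if
it is trivial on the complement of $W$.

For $p:\{0,1\}^m\to\mathbb R$ and $T\subseteq[m]$, let
\[
\widehat p(T)=\E_y\Big[p(y)(-1)^{\sum_{v\in T}y_v}\Big],\qquad
\Inf_v(p)=\sum_{T\ni v}\widehat p(T)^2 .
\]

\subsection{Definitions}

\begin{definition}[$\QAC$ circuit]
For a set $g$ of qubits, let $G_g=I-2\ket{0\cdots0}\!\bra{0\cdots0}_g$, with
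$G_\emptyset=-I$. A $\QAC$ circuit of depth $d$ is a product
\[
U=S_dL_d\cdots S_1L_1S_0 .
\]
Each $S_t$ is a tensor product of one-qubit unitaries, and each layer $L_t$ is
a product of gates $G_g$ on disjoint sets. The width is the number of qubits.
\end{definition}

The gate $G_g$ is a generalized Toffoli gate up to one-qubit unitaries, so this
is the usual model. Our lower bounds hold in a larger one.

\begin{definition}[$(k,m)$-circuit]
Let $k\ge1$. A $(k,m)$-circuit has the same form, on any number of qubits.
Gates on at most $k$ qubits may be arbitrary unitaries. Gates on more than $k$
qubits must be of the form $G_g$, and in each layer they cover at most $km$
qubits in total.
\end{definition}

A $\QAC$ circuit of width $N\ge m$ is an $(N/m,m)$-circuit. If $U$ is a
$(k,m)$-circuit of depth $d$, then $U$ followed by its gate-by-gate inverse is
a $(k,m)$-circuit of depth $2d$.

\begin{definition}[Read]
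A family of sets $(A(v))_{v\in[m]}$ has read at most $C$ if every element
belongs to $A(v)$ for at most $C$ indices $v$.
\end{definition}

\begin{definition}[Local distance]
For a set $W$ of qubits, let
\[
\beta_W(\phi,\phi')=\min\{\|\phi'-V\phi\| : V\text{ is a unitary trivial on }W\}.
\]
\end{definition}

By Uhlmann's theorem, this is the Bures distance between the reduced states on
$W$. We only use the definition.

\begin{definition}[Decoder]
A decoder receives an address $x\in\{0,1\}^\ell$ and advice independent of $x$.
It has $m=2^\ell$ output qubits. For all $x$ and $v$, measuring output $v$ gives
the $v$-th bit of $e_x$ with probability at least $2/3$.
\end{definition}

The QRAM gate is $\ket{x,y,b}\mapsto\ket{x,y,b\oplus y_x}$. With the target in
the state $\ket-$ and Hadamard gates on the data before and after, it maps
$\ket{x,0^m}$ to $\ket{x,e_x}$. Any circuit that implements it within trace
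distance $1/3$ thus gives a decoder of the same depth and width.

\subsection{Basic Lemmas}

The next two lemmas are proved in Appendix~\ref{app:basic}.

\begin{lemma}[Properties of local distance]\label{lem:beta}
For all states $\phi,\phi'$ and every set $W$:
\begin{enumerate}
\item[(a)] $\beta_W(\phi,V\phi')=\beta_W(\phi,\phi')$ if $V$ is a unitary
trivial on $W$;
\item[(b)] $\beta_W(S\phi,S\phi')=\beta_W(\phi,\phi')$ if $S$ is a tensor
product of one-qubit unitaries;
\item[(c)] $\big|\|P\phi'\|-\|P\phi\|\big|\le\beta_W(\phi,\phi')$ if $P$ is a
projector supported on $W$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Random witnesses]\label{lem:sample}
Let $Y_1,\dots,Y_n$ be finite sets with read at most an integer $C\ge1$. If
$v,u_1,\dots,u_r$ are independent and uniform in $[n]$, then
\[
\Pr\big[Y_v\ne\emptyset\text{ and }Y_{u_i}\subseteq Y_v\text{ for all }i\big]
\le\frac1{r+1}+\frac Cn .
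\]
\end{lemma}

\section{Warm up: Exact Light Cones}

\subsection{Classical Reversible Circuits}

In a layer of classical Toffoli gates, a bit can affect only itself and the
target of its gate. In depth $d$, each input therefore affects at most $2^d$
outputs. Every output of a decoder depends on the address, so $\ell\,2^d\ge m$.

\subsection{Delivering a Bit with One Large Gate}\label{sec:delivery}

With Hadamard gates, a Toffoli gate also acts on its controls. The following
use of phase kickback is verified in Appendix~\ref{app:constructions}.

\begin{lemma}[Delivery]\label{lem:delivery}
For every $B\ge1$, there is a depth-$3$ $\QAC$ circuit that maps
\[
\ket b\ket{e_u}\ket{0^B}\ket{0^B}\longmapsto\ket b\ket{e_u}\ket{b\,e_u}\ket{0^B}
\qquad(b\in\{0,1\},\ u\in[B]).
\]
\end{lemma}

Here $b$ can affect each of the $B$ qubits of the third register, so exact
light cones have read $B$. Once the input state is fixed, however, most of
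these outputs do not receive $b$. For output $v$ to start receiving it, one
must change the $v$-th qubit of the second register. We will therefore let the
cones depend on a reference state, and put in each cone enough qubits to
certify that no delivery takes place.

\section{Light Cones for Circuits of Arbitrary Depth}

\begin{lemma}[One layer]\label{lem:layer}
Let $L$ be a layer of a $(k,m)$-circuit, and let $\phi$ be a state. Let
$(A(v))_{v\in[m]}$ be sets of qubits with read at most an integer $C\ge1$, and
let $r\ge k$ be an integer. There are sets $A'(v)\supseteq A(v)$ with read at
most $(r+1)C$, and numbers $\delta_v\ge0$ with
\[
\frac1m\sum_v\delta_v^2\le\frac{2kC}{r},
\]
such that for every $v$ and every state $\phi'$,
\begin{equation}\label{eq:layer}
\beta_{A(v)}(L\phi,L\phi')\le\beta_{A'(v)}(\phi,\phi')+4\delta_v .
\end{equation}
\end{lemma}

\begin{proof}
Identify each gate with its set of qubits. Let
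$J_g=\{v:A(v)\cap g\ne\emptyset\}$ and $n_g=|J_g|$. Call $g$ \emph{crowded} if
$n_g>rC$. Since $n_g\le C|g|$, a crowded gate has more than $r\ge k$ qubits.
It is therefore the gate $G_g$, and
\begin{equation}\label{eq:crowded}
\sum_{g\text{ crowded}}n_g\le Ckm .
\end{equation}

\paragraph{The new sets.}
For each crowded $g$, choose independent uniform permutations
$\sigma_{g,1},\dots,\sigma_{g,r}$ of $J_g$. Define
\[
A'(v)=A(v)\ \cup\bigcup_{\substack{g\text{ not crowded}\\ v\in J_g}}g\ \ \cup
\bigcup_{\substack{g\text{ crowded}\\ v\in J_g}}\ \bigcup_{i=1}^r
\big(g\cap A(\sigma_{g,i}(v))\big).
\]
A qubit in no gate lies in at most $C$ of the new sets. A qubit in an uncrowded
gate $g$ lies in $n_g\le rC$ of them. A qubit in a crowded gate lies in at most
$C$ of the old sets, and each of the $r$ permutations adds it to at most $C$
more. The read is thus at most $(r+1)C$ for every choice of permutations.

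\paragraph{The error.}
Call a computational basis string $z$ \emph{bad for} $(v,g)$ if $g$ is crowded,
$z$ has a one in $g\cap A(v)$, and $z$ has no one in
$(g\cap A'(v))\setminus A(v)$. Let $B_v$ project onto the strings that are bad
for $(v,g)$ for some $g$. This projector is supported on $A'(v)$. Put
$\delta_v=\|B_v\phi\|$.

Fix $z$ and a crowded $g$. For $u\in J_g$, let $Y_u$ be the set of positions in
$g\cap A(u)$ where $z$ is one. These sets have read at most $C$. For $v\in J_g$,
the string $z$ is bad for $(v,g)$ exactly when $Y_v\ne\emptyset$ and
$Y_{\sigma_{g,i}(v)}\subseteq Y_v$ for all $i$. For fixed $v$, the $r$ indices
$\sigma_{g,i}(v)$ are independent and uniform in $J_g$.
Lemma~\ref{lem:sample} gives
\[
\sum_{v\in J_g}\Pr_\sigma[z\text{ is bad for }(v,g)]
\le\frac{n_g}{r+1}+C\le\frac{2n_g}{r}.
\]
Sum over crowded $g$, average over $z$ with weights $|\braket{z|\phi}|^2$, and
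use~\eqref{eq:crowded}. This gives $\E_\sigma\sum_v\delta_v^2\le2Ckm/r$. Fix
permutations for which the sum is at most its expectation.

\paragraph{The distance bound.}
Fix $v$ and write $A=A(v)$, $A'=A'(v)$. Form a layer $L'$ from $L$ by replacing
each crowded gate $G_g$ that meets $A$ with $G_{g\setminus A}$.

Suppose $z$ is not bad for $(v,g)$. Either $z$ vanishes on $g\cap A$, or it has
a one in $g\setminus A$. In both cases, $G_g$ and $G_{g\setminus A}$ multiply
$\ket z$ by the same sign. The gates in a layer commute, so
$(L-L')(I-B_v)=0$. Hence, for every vector $\chi$,
\begin{equation}\label{eq:cut}
\|(L-L')\chi\|\le2\|B_v\chi\| .
\end{equation}

Write $L'=MK$, where $K$ is the product of the uncrowded gates that meet $A$,
and $M$ is the product of the other gates of $L'$. Then $K$ is supported on
$A'$, and $M$ is trivial on $A$.

Let $V$ be a unitary trivial on $A'$ that attains $\beta_{A'}(\phi,\phi')$. It
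commutes with both $K$ and $B_v$. The unitary $V'=MVM^\dagger$ is trivial on
$A$ and satisfies $L'V=V'L'$. Also, $\|B_vV\phi\|=\|B_v\phi\|=\delta_v$.
Using~\eqref{eq:cut} twice,
\begin{align*}
\|L\phi'-V'L\phi\|
&\le\|L(\phi'-V\phi)\|+\|(L-L')V\phi\|+\|V'(L'-L)\phi\|\\
&\le\beta_{A'}(\phi,\phi')+4\delta_v .
\end{align*}
This proves~\eqref{eq:layer}.
\end{proof}

The new sets and the errors depend on $\phi$ but not on $\phi'$. We may thus
use a different perturbation for each output.

\begin{theorem}[Light Cone Theorem]\label{thm:cones}
Let $U=S_dL_d\cdots S_1L_1S_0$ be a $(k,m)$-circuit of depth $d\ge1$. Let $\psi$
be a state, let $O(1),\dots,O(m)$ be disjoint sets of qubits, and let
$0<\epsilon\le1$. Set
\[
R=\left(\frac{34kd^2}{\epsilon^2}\right)^{2^d-1}.
\]
There are sets $W_t(v)$, for $0\le t\le d$ and $v\in[m]$, and numbers
$\epsilon_v\ge0$ with the following properties.
\begin{enumerate}
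\item For each $t$, the family $(W_t(v))_v$ has read at most $R$.
\item $\sum_v\epsilon_v\le\epsilon m$.
\item For each $v$, and all unitaries $V_0,\dots,V_d$ with $V_t$ trivial on
$W_t(v)$,
\[
\beta_{O(v)}\big(U\psi,\ (V_dS_dL_d)\cdots(V_1S_1L_1)S_0V_0\psi\big)\le\epsilon_v .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi_0=S_0\psi$ and $\phi_t=S_tL_t\phi_{t-1}$. Start with $W_d(v)=O(v)$ and
$C_d=1$. For $t=d,\dots,1$, apply Lemma~\ref{lem:layer} to the layer $L_t$, the
state $\phi_{t-1}$, the sets $W_t(v)$ and the read bound $C_t$, with
\[
r_t=\left\lceil 32kd^2C_t/\epsilon^2\right\rceil .
\]
Call the resulting sets $W_{t-1}(v)$ and the errors $\delta_{t,v}$. The new
family has read at most $C_{t-1}=(r_t+1)C_t$.

With $\Lambda=34kd^2/\epsilon^2$, we have $r_t+1\le\Lambda C_t$. Thus
$\Lambda C_{t-1}\le(\Lambda C_t)^2$, and every $C_t$ is at most
$\Lambda^{2^d-1}=R$. This proves the first property.

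Put $\epsilon_v=4\sum_t\delta_{t,v}$. By Cauchy--Schwarz,
\[
\frac1m\sum_v\epsilon_v\le\sum_{t=1}^d4\sqrt{\frac{2kC_t}{r_t}}
\le d\cdot\frac{\epsilon}{d}=\epsilon .
\]

Finally, fix $v$ and the unitaries $V_t$. Let $\phi_0'=S_0V_0\psi$ and
$\phi_t'=V_tS_tL_t\phi'_{t-1}$. By Lemma~\ref{lem:beta}(a,b),
$\beta_{W_0(v)}(\phi_0,\phi_0')=0$. The same lemma and~\eqref{eq:layer} give
\[
\beta_{W_t(v)}(\phi_t,\phi_t')
=\beta_{W_t(v)}(L_t\phi_{t-1},L_t\phi_{t-1}')
\le\beta_{W_{t-1}(v)}(\phi_{t-1},\phi_{t-1}')+4\delta_{t,v}.
\]
Summing over $t$ proves the third property.
\end{proof}

\section{Lower Bounds for Indexing}

\begin{theorem}[Decoders and QRAM]\label{thm:decoder}
If a $(k,m)$-circuit of depth $d\ge1$ is a decoder for $m=2^\ell\ge4$, then
\[
k\ge\frac1{3400\,d^2}\left(\frac{m-2}{2\ell}\right)^{1/(2^d-1)} .
\]
The same bound holds for the QRAM gate.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cones} with $\epsilon=1/10$. Take the output qubits as
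the sets $O(v)$, and take the input with address $0^\ell$ as $\psi$. At most
$\ell R$ of the sets $W_0(v)$ meet the address register.

Consider any other $v\ne0^\ell$. Let $V_0$ be the product of $X$ gates that
changes the address to $v$, and let all other $V_t$ be the identity. The
probability that output $v$ is one rises from at most $1/3$ to at least $2/3$.
By Lemma~\ref{lem:beta}(c), $\epsilon_v\ge\sqrt{2/3}-\sqrt{1/3}>1/5$. Therefore
$(m-1-\ell R)/5\le m/10$, that is, $R\ge(m-2)/(2\ell)$. Substituting the value
of $R$ finishes the proof.
\end{proof}

A circuit with one output need not preserve its input or clean its ancillas.
We handle such circuits through influences. The important feature of the next
bound is that the maximum over addresses is inside the sum.

\begin{theorem}[Addressed influences]\label{thm:influence}
Let $U$ be a $(k,m)$-circuit of depth $d\ge1$ with input registers
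$x\in\{0,1\}^\ell$ and $y\in\{0,1\}^m$, for any $\ell\ge0$, and with advice
$\ket a$. Let
\[
p_x(y)=\bra{x,y,a}U^\dagger Z_{\rm out}U\ket{x,y,a}.
\]
Then for every $0<\epsilon\le1$,
\[
\sum_{v=1}^m\max_x\sqrt{\Inf_v(p_x)}
\le\epsilon m+(\ell+1)\left(\frac{136kd^2}{\epsilon^2}\right)^{4^d-1}.
\]
\end{theorem}

\begin{proof}
Pair each data qubit with a new idle qubit, and let $O(v)$ be the $v$-th pair.
Put
\[
\ket\Phi=2^{-m/2}\sum_y\ket y\ket y,\qquad \psi_x=\ket x\ket\Phi\ket a .
\]
Let $P_v$ be the projector on $O(v)$ onto the orthogonal complement of
$\ket{00}+\ket{11}$. Then $P_v\psi_x=0$.

For $T\subseteq[m]$, let $Z_T$ apply $Z$ to the data qubits in $T$. The idle
copies make different values of $y$ orthogonal, so
\[
\braket{Z_T\psi_x|U^\dagger Z_{\rm out}U\psi_x}=\widehat{p_x}(T).
\]
The vectors $Z_T\psi_x$ with $v\in T$ are orthonormal and lie in the range of
$P_v$. By Bessel's inequality,
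\begin{equation}\label{eq:bessel}
\sqrt{\Inf_v(p_x)}\le\|P_vU^\dagger Z_{\rm out}U\psi_x\|\le1 .
\end{equation}

Now apply Theorem~\ref{thm:cones} to the depth-$2d$ circuit
\[
S_0^\dagger L_1^\dagger S_1^\dagger\cdots L_d^\dagger\cdot I\cdot L_d\cdots S_1L_1S_0
\]
with reference state $\psi_{0^\ell}$. This circuit equals the identity, and its
read bound is $R=(136kd^2/\epsilon^2)^{4^d-1}$. Call $v$ exceptional if $W_0(v)$
meets the address register or $W_d(v)$ contains the output qubit of $U$. At
most $(\ell+1)R$ indices are exceptional.

Fix any other $v$ and any $x$. Let $V_0$ change the address from $0^\ell$ to
$x$. Let $V_d=S_d^\dagger Z_{\rm out}S_d$, which acts only on the output qubit,
and let all other $V_t$ be the identity. The perturbed final state is
$U^\dagger Z_{\rm out}U\psi_x$, and the reference final state is
$\psi_{0^\ell}$. Theorem~\ref{thm:cones} and Lemma~\ref{lem:beta}(c) give
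\[
\|P_vU^\dagger Z_{\rm out}U\psi_x\|\le\epsilon_v .
\]
Since $\epsilon_v$ does not depend on $x$, the theorem follows
from~\eqref{eq:bessel} by summing over $v$.
\end{proof}

\begin{theorem}[Indexing]\label{thm:index}
Suppose a $(k,m)$-circuit of depth $d\ge1$, with arbitrary advice, outputs
$\IND_m(x,y)$ with probability at least $1/2+\eta$ for uniform $(x,y)$, where
$\eta>0$. Then
\[
k\ge\frac{\eta^2}{136\,d^2}\left(\frac{\eta m}{\ell+1}\right)^{1/(4^d-1)} .
\]
\end{theorem}

\begin{proof}
The success probability equals $\frac12+\frac12\E_x\widehat{p_x}(\{x\})$. Hence
\[
2\eta m\le\sum_v\widehat{p_v}(\{v\})\le\sum_v\max_x\sqrt{\Inf_v(p_x)} .
\]
Apply Theorem~\ref{thm:influence} with $\epsilon=\eta$ and solve for $k$.
\end{proof}

To obtain Result~1, take $k=N/m$ in Theorems~\ref{thm:decoder}
and~\ref{thm:index}. For fixed $d$ and $\eta$, the strict inequalities
$1/(2^d-1)>2^{-d}$ and $1/(4^d-1)>4^{-d}$ absorb the constants and logarithms.
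For $k=(\log m)^{O(1)}$ and fixed $\eta$, taking logarithms twice gives
$d\ge(1-o(1))\log_2\log_2m$ for QRAM and $d\ge(\frac12-o(1))\log_2\log_2m$ for
$\IND_m$.

\section{From Polynomial Width to Nearly Linear Width}

In this section we assume that $\IND$ has exact $\QAC^0$ circuits. Explicitly,
there are constants $d_0$ and $\gamma\ge2$ such that, for every $M=2^a\ge2$, a
$\QAC$ circuit of depth $d_0$ and width at most $M^\gamma$, with ancillas in
$\ket0$, computes $\IND_M$ with certainty. The next lemma uses Moore's
conjugation of parity into fanout~\cite{Moo99}. It is proved in
Appendix~\ref{app:constructions}.

\begin{lemma}\label{lem:gadgets}
Under this assumption, the map $\ket x\ket{0^M}\mapsto\ket x\ket{e_x}$ has an
exact circuit of depth $2d_0$ and width at most $M^\gamma$. The map
$\ket b\ket{0^a}\mapsto\ket b\ket{b^a}$ has an exact circuit of depth $2d_0+1$
and width at most $M^\gamma+1$.
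\end{lemma}

\begin{theorem}[Width reduction]\label{thm:magnify}
Under the same assumption, there is $c>1$ such that, for every sufficiently
large $d$, the function $\IND_m$ has exact $\QAC$ circuits of depth at most $d$
and width $O_d(m^{1+c^{-d}})$.
\end{theorem}

\begin{proof}
Suppose we hold $h=e_u\in\{0,1\}^B$, where $u$ is a prefix of the address. Let
$x'$ be the next $a\ge1$ address bits, and let $M=2^a$. One stage produces
$e_{(u,x')}\in\{0,1\}^{BM}$ as follows.
\begin{enumerate}
\item Make $a$ copies of every bit $h_w$, using Lemma~\ref{lem:gadgets}.
\item For each $j\in[a]$, apply Lemma~\ref{lem:delivery} to the bit $x'_j$ and
the $j$-th copy of $h$. These circuits act on disjoint qubits. Each block $w$
now has an $a$-bit register $s_w$, with $s_u=x'$ and $s_w=0^a$ for $w\ne u$.
\item In every block, decode the $(a+1)$-bit string $(h_w,s_w)$, using
Lemma~\ref{lem:gadgets}. Keep the $M$ outputs whose index starts with one.
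\end{enumerate}
Exactly one of the kept outputs is one, and it is in position $(u,x')$. The
stage has depth $4d_0+4$ and uses at most $3B(2M)^\gamma$ new qubits.

Begin with $B=1$, $h=1$, and $\ell_0=\ell$ undecoded bits. When $\ell_j\ge1$
bits remain, we have $B=2^{\ell-\ell_j}$. Take $a=\lceil\ell_j/\gamma\rceil$.
Then
\[
B(2M)^\gamma\le4^\gamma m,\qquad \ell_{j+1}\le(1-1/\gamma)\ell_j .
\]
Run $J$ such stages, stopping early if no bits remain. Decode any remaining
bits in one last stage. It uses at most $3\cdot2^\gamma m\,2^{\gamma\ell_J}$
new qubits.

We now hold $e_x$. One layer computes its bitwise AND with $y$, and one more
gate computes the OR of these bits, which is $y_x$. The total depth is at most
$(J+1)(4d_0+4)+2$, and the width is
\[
O_J\big(m^{1+\gamma(1-1/\gamma)^J}\big).
\]
Choose $J$ as large as the depth $d$ allows. The theorem then holds for every
$c$ with $1<c<(1-1/\gamma)^{-1/(4d_0+4)}$.
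\end{proof}

Theorem~\ref{thm:index} excludes the conclusion of Theorem~\ref{thm:magnify}
for $c\ge4$. Excluding it for every $c>1$ is equivalent to showing that $\IND$
has no exact $\QAC^0$ circuits.

\appendix

\section{Proofs of the Basic Lemmas}\label{app:basic}

\begin{lemma*}[Restatement of Lemma~\ref{lem:beta}]
The distance $\beta_W(\phi,\phi')$ is unchanged by (a) applying a unitary
trivial on $W$ to $\phi'$, or (b) applying the same tensor product of one-qubit
unitaries to both states. Moreover, (c)
$\big|\|P\phi'\|-\|P\phi\|\big|\le\beta_W(\phi,\phi')$ for every projector $P$
supported on $W$.
\end{lemma*}

\begin{proof}
The unitaries trivial on $W$ form a group, which gives (a). Conjugation by a
tensor product of one-qubit unitaries preserves this group, which gives (b).
For (c), let $V$ attain the minimum. It commutes with $P$, so
$\|PV\phi\|=\|P\phi\|$. The difference in question is therefore at most
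$\|P(\phi'-V\phi)\|\le\beta_W(\phi,\phi')$.
\end{proof}

\begin{lemma*}[Restatement of Lemma~\ref{lem:sample}]
Let $Y_1,\dots,Y_n$ have read at most an integer $C\ge1$, and let
$v,u_1,\dots,u_r$ be independent and uniform in $[n]$. The probability that
$Y_v$ is nonempty and contains every $Y_{u_i}$ is at most $1/(r+1)+C/n$.
\end{lemma*}

\begin{proof}
Relabel the sets in order of nondecreasing size, and suppose
$Y_v\ne\emptyset$. If $u>v$ and $Y_u\subseteq Y_v$, then $Y_u=Y_v$. By the read
bound, there are at most $C-1$ such $u$. Thus $Y_v$ contains $Y_u$ for at most
$v+C-1$ indices $u$.

At most $C$ values of $v$ exceed $n-C$, and they contribute at most $C/n$ to
the probability. The remaining values contribute at most
\[
\frac1n\sum_{v=1}^{n-C}\left(\frac{v+C-1}{n}\right)^r
\le\frac1n\sum_{j=0}^{n-1}\left(\frac jn\right)^r
\le\int_0^1t^r\,dt=\frac1{r+1}. \qedhere
\]
\end{proof}

\section{Proofs of the Circuit Constructions}\label{app:constructions}

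\begin{lemma*}[Restatement of Lemma~\ref{lem:delivery}]
A depth-$3$ $\QAC$ circuit maps $\ket b\ket{e_u}\ket{0^B}\ket{0^B}$ to
$\ket b\ket{e_u}\ket{b\,e_u}\ket{0^B}$ for all $b$ and $u$.
\end{lemma*}

\begin{proof}
Call the three $B$-bit registers $h,s,z$, and apply Hadamard gates to $s$. The
first layer sets $z_w=h_ws_w$ for all $w$. Since $h=e_u$, we have $z\ne0^B$
exactly when $s_u=1$.

Next apply $Z$ to $b$, followed by the gate
$I-2\ket1\!\bra1\otimes\ket{0^B}\!\bra{0^B}$ on $(b,z)$. Together they give the
phase $(-1)^{bs_u}$. The third layer uncomputes $z$. Hadamard gates on $s$ now
produce $\ket{b\,e_u}$.
\end{proof}

\begin{lemma*}[Restatement of Lemma~\ref{lem:gadgets}]
Suppose $\IND_M$, with $M=2^a$, has an exact circuit $U$ of depth $d_0$ and
width at most $M^\gamma$. Then $a$ bits can be decoded exactly in depth $2d_0$
and width at most $M^\gamma$. One bit can be copied $a$ times in depth $2d_0+1$
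and width at most $M^\gamma+1$.
\end{lemma*}

\begin{proof}
By exactness,
\[
U^\dagger Z_{\rm out}U\ket{x,y,0}=(-1)^{y_x}\ket{x,y,0}.
\]
Conjugating by Hadamard gates on the data register gives the decoder.

To copy $b$, use $X$ gates to load the data register with the table
$y_x=x_1\oplus\dots\oplus x_a$. Put the address register in the state
$\ket+^{\otimes a}$. Apply $U$, then a controlled-$Z$ gate between $b$ and the
output, and then $U^\dagger$. This multiplies address $x$ by
$(-1)^{b(x_1+\dots+x_a)}$. Hadamard gates turn the address register into
$\ket{b^a}$, and $X$ gates clear the table.
\end{proof}

\end{document}
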